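\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cR}{\mathcal R}

\title{Exact dimension free isoperimetry\\ between exponential and Gaussian.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barthe, Cattiaux and Roberto computed, up to a universal factor, the
isoperimetric profile of the infinite product of
$\mu_\alpha(dx)=Z_\alpha^{-1}e^{-|x|^\alpha/\alpha}dx$, $\alpha\in[1,2]$.
We compute it exactly, at every volume, for all $\alpha$ in an interval
$(\alpha_0,2)$. It is the minimum of the profile of $\mu_\alpha$ and of the
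profile of the Gaussian measure with the same spectral gap. This gives the
exact range of volumes for which coordinate half-spaces are isoperimetric in
all dimensions. The formula is false for $\alpha$ close to $1$. On the whole
range $[1,2]$ we show that coordinate half-spaces are isoperimetric up to the
factor $\sqrt{2\pi}$, and that no smaller universal factor works.
\end{abstract}

\section{Introduction.}

Let $\nu$ be a probability measure on $\R^n$. The boundary measure of a Borel
set and the isoperimetric profile of $\nu$ are
$$
\nu_s(\partial A)=\liminf_{h\to0^+}\frac{\nu(A+hB_2^n)-\nu(A)}h,\qquad
I_\nu(t)=\inf\{\nu_s(\partial A);\ \nu(A)=t\},
$$
where $B_2^n$ is the Euclidean unit ball. The best isoperimetric inequality
shared by all the powers of a measure $\mu$ is given by
$I_{\mu^\infty}=\inf_nI_{\mu^{\otimes n}}$. We study this function for
$$
\mu_\alpha(dx)=Z_\alpha^{-1}e^{-|x|^\alpha/\alpha}dx,\qquad \alpha\in[1,2].
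$$
Other normalizations of the potential differ by a dilation. We denote by
$\lambda_\alpha$ the spectral gap of $\mu_\alpha$, that is, the largest
$\lambda$ such that $\lambda\Var_{\mu_\alpha}f\le\int f'^2d\mu_\alpha$ for all
smooth $f$. Let us first recall what is known.

\medskip
For $\alpha=2$ we have the standard Gaussian measure $\gamma$, with density
$\varphi$ and distribution function $\Phi$. Half-spaces are optimal
\cite{Bor,ST}, so $I_{\gamma^\infty}=I_\gamma=\varphi\circ\Phi^{-1}$.
For $\alpha=1$, Bobkov and Houdr\'e \cite{BH} proved that
$I_{\mu_1^\infty}\ge I_{\mu_1}/(2\sqrt6)$.
The intermediate range is the subject of the main theorem of Barthe, Cattiaux
and Roberto \cite{BCR}. It provides an unspecified universal $K$ such that
\begin{equation}\label{bcr}
I_{\mu_\alpha}/K\le I_{\mu_\alpha^\infty}\le I_{\mu_\alpha},\qquad\alpha\in[1,2].
\end{equation}
Equivalently, $I_{\mu_\alpha^\infty}(t)$ is of order $t\log^{1-1/\alpha}(1/t)$
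for $t\le1/2$. This was extended to more general factors in \cite{BCR2,Mil2}.
The two endpoint cases now have counterparts for log-concave measures without
product structure \cite{BKL,OAI}. All these extensions hold up to constants.
Exact values are known for certain factors whose profile lies above a multiple
of $I_\gamma$, at or near the volumes where the two functions touch; see
Barthe and Maurey \cite{BM} and Yu \cite{Yu}. This does not cover $\mu_\alpha$
for $\alpha<2$.

\medskip
Two kinds of sets compete in $\mu_\alpha^{\otimes n}$. The first are the
coordinate half-spaces. The second are the sets $\{\sum_ig(x_i)\ge a\}$, where
$g$ is nearly extremal in the Poincar\'e inequality; they are governed by the
Central Limit Theorem. Together they give
$I_{\mu_\alpha^\infty}\le\min(I_{\mu_\alpha},\sqrt{\lambda_\alpha}\,I_\gamma)$.
For the comparison with the Gaussian profile see Barthe, Bianchini and
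Colesanti \cite{BBC}, who also determine which coordinate half-spaces are
stable under small deformations.

Our main result, Theorem~\ref{th:main}, is that near the Gaussian end no other
set does better: there exists $\alpha_0<2$ such that
\begin{equation}\label{formula}
I_{\mu_\alpha^\infty}(t)=\min\Big(I_{\mu_\alpha}(t),\ \sqrt{\lambda_\alpha}\,I_\gamma(t)\Big)
\qquad\text{for all }\alpha\in(\alpha_0,2),\ t\in[0,1].
\end{equation}
The two regimes meet at a single volume $t_\alpha\in(0,1/2)$, which tends to an
explicit limit, about $0.22$, as $\alpha\to2$.

One would like \eqref{formula} for all $\alpha\in[1,2]$, but this is false:
Proposition~\ref{prop:fail} disproves it for $\alpha$ close to $1$. Our
$\alpha_0$ comes from a compactness argument and is not explicit, and we do not
determine the full set of exponents for which \eqref{formula} holds. On the
whole range we find the best universal constant in \eqref{bcr}.
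Theorem~\ref{th:const} states that
\begin{equation}\label{const}
I_{\mu_\alpha^\infty}\ge I_{\mu_\alpha}/\sqrt{2\pi}\qquad\text{for all }\alpha\in[1,2],
\end{equation}
and that $\sqrt{2\pi}$ cannot be lowered.

\medskip
The semigroup method of \cite{BCR} loses constants, so we work with the
minimizers themselves. We add to the product one Gaussian factor with spectral
gap $\lambda_\alpha$. The second competitor then becomes a coordinate
half-space, and the task is to show that there are no other minimizers. Several
ingredients are borrowed. Gaussian factors are used in \cite{BM} to encode
functional forms of isoperimetric inequalities. Second variation arguments
based on the components of the normal appear in \cite{MR,Ros,BBJ}, and
differential inequalities for the profile in \cite{BP,SZ}. Our basic identity
is a version, on a hypersurface, of the ground state substitution behind the
Chen--Wang formula for the spectral gap \cite{CW}.

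\smallskip
Section~\ref{s:min} collects the properties of minimizers.
Section~\ref{s:crit} contains the basic identity and a criterion for a
minimizer to be a half-space.

\smallskip
Section~\ref{s:line} gives estimates on the line for $\alpha$ close to $2$.
They are used in Section~\ref{s:class} to classify the minimizers, uniformly in
the dimension, at volumes bounded away from $0$ and $1$.

\smallskip
The last section deals with the remaining volumes and proves \eqref{formula},
\eqref{const} and their consequences.

\section{Isoperimetric sets in the presence of a Gaussian factor.}\label{s:min}

Fix $\alpha\in(1,2)$ and set $\eps=2-\alpha$. We first smooth the potential at
the origin. There is an even $C^\infty$ function $v$, equal to
$|x|^\alpha/\alpha$ for $|x|\ge1$, with $1-\eps\le v''\le1+C\eps$ on $[-1,1]$.
Indeed, fix a smooth, even, positive $\varrho$ which equals $|x|$ for
$|x|\ge1$ and satisfies $|x|\le\varrho\le1$ on $[-1,1]$. Then take for $v''$ the
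function $(1-\eps)\varrho^{-\eps}$ plus the multiple of a fixed even bump
function, supported in $(-1,1)$, which makes $\int_0^1v''=1$. For
$\eta\in(0,1)$ put
$$
V(x)=\eta^\alpha v(x/\eta),\qquad \mu(dx)=\rho(x)dx,\qquad \rho=e^{-V}/Z,
$$
and let $\lambda$ be the spectral gap of $\mu$. Then $V=|x|^\alpha/\alpha$ for
$|x|\ge\eta$, and
\begin{equation}\label{V2}
(1-\eps)\max(\eta,|x|)^{-\eps}\le V''(x)\le(1+C\eps)\max(\eta,|x|)^{-\eps}.
\end{equation}
As $\eta\to0$, $d\mu/d\mu_\alpha\to1$ uniformly. Hence
$\lambda\to\lambda_\alpha$, and in each fixed dimension isoperimetric
inequalities pass to the limit.

Half-lines are isoperimetric for even log-concave measures \cite{Bob}. So, if
$t=\mu([x,\infty))$,
\begin{equation}\label{Imu}
I_\mu(t)=\rho(x),\qquad I_\mu'(t)=V'(x),\qquad -I_\mu(t)I_\mu''(t)=V''(x).
\end{equation}
The same holds for $\mu_\alpha$ when $x\ne0$.

\medskip
Let $\gamma_\kappa$ be the centered Gaussian measure of variance $1/\kappa$. We
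work with
$$
\nu=\gamma_\kappa\otimes\mu^{\otimes n}\quad\text{on }\R^{n+1},\qquad J_\kappa=I_\nu .
$$
The coordinates are $x_0,\dots,x_n$, with potentials $V_0(x)=\kappa x^2/2$ and
$V_i=V$ for $i\ge1$. Considering cylinders gives
\begin{equation}\label{Jup}
J_\kappa\le I_{\mu^{\otimes n}}\le I_\mu,\qquad J_\kappa\le\sqrt\kappa\,I_\gamma .
\end{equation}
Moreover $J_\kappa$ is non-decreasing in $\kappa$, because increasing $\kappa$
amounts to contracting the coordinate $x_0$.

The following facts are standard for a probability measure with a smooth,
positive, log-concave density. See \cite{Mor,RCBM} for existence, regularity
and the variation formulas, \cite{SZ,Ros} for the cut-off functions, and
\cite{Mil1} for the first item.

\begin{itemize}
\item The profile $J_\kappa$ is continuous, concave and symmetric about $1/2$.
It is unchanged if the boundary measure is replaced by the weighted perimeter.

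\item For each $t\in(0,1)$ there is a minimizer $A$ of measure $t$. Up to a
closed set of codimension at least $8$, its boundary is a smooth hypersurface
$\Sigma$ with constant weighted mean curvature $H$.

\item Let $\E$ denote the average for the weighted area of $\Sigma$, normalized
to be a probability. Let $\nabla$ and $\Div$ be the gradient and the weighted
divergence on $\Sigma$. There are compactly supported functions
$0\le\chi_k\le1$ on $\Sigma$ with $\chi_k\to1$ pointwise and
$\E|\nabla\chi_k|^2\to0$.

\item Let $N=(N_0,\dots,N_n)$ be the inner unit normal and
$$
q=\sum_{i=0}^n\Big(|\nabla N_i|^2+V_i''(x_i)N_i^2\Big)>0.
$$
Along a deformation with normal speed $f\in C_c^\infty(\Sigma)$, the functional
$\nu_s(\partial A)-H\nu(A)$ has first derivative $0$ and second derivative
$J_\kappa(t)Q(f)$, where $Q(f)=\E(|\nabla f|^2-qf^2)$. In particular $\Sigma$
is \emph{stable}: $Q(f)\ge0$ whenever $\E f=0$.

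\item On $\Sigma$ one has
\begin{gather}
|\nabla x_i|^2=1-N_i^2,\qquad \Div\nabla x_i=HN_i-V_i'(x_i),\label{Lx}\\
\Div\nabla N_i=(V_i''(x_i)-q)N_i.\label{LN}
\end{gather}
\end{itemize}

Using $\chi_k$ we see that $\E\Div X=0$ for every locally Lipschitz tangent
field $X\in L^2$ with $\Div X\in L^1$. We shall use this freely. The required
integrability always follows from the first point of the next lemma.

\begin{lemma}\label{lem:min}
Let $A$ be a minimizer of measure $t\in(0,1)$.
\begin{itemize}
\item[(i)] $q\in L^1$ and $V_i'(x_i)\in L^2$. Stability extends to bounded
locally Lipschitz $f$ with $\nabla f\in L^2$.
\item[(ii)] $\Sigma$ is connected. Each $N_i$ vanishes everywhere or nowhere,
and in the latter case $\E q\le\E V_i''(x_i)$.
\item[(iii)] $\E q\le\kappa$.
\item[(iv)] $H$ is a supergradient of $J_\kappa$ at $t$. If $g$ is $C^2$ near
$t$ and $g-J_\kappa$ has a local maximum at $t$, then $H=g'(t)$ and
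$\E q\le-J_\kappa(t)g''(t)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Fix $\zeta\in C_c^\infty(\Sigma)$ with $\E\zeta=1$. Stability for
$\chi_k-(\E\chi_k)\zeta$ and Fatou's lemma show that $q$ is integrable off the
support of $\zeta$, hence integrable. The extension of stability follows by
testing $f\chi_k-\E(f\chi_k)\zeta$. Next let $f$ be $V_i'$ truncated at the
levels $\pm L$. Integrate $\Div(\chi_kf(x_i)\nabla x_i)$, use
$f^2\le fV_i'$ and let $k\to\infty$. This gives
$\E f^2\le\sup V_i''+|H|(\E f^2)^{1/2}$, a bound independent of $L$.

(ii) If $\Sigma$ were disconnected, a locally constant function would violate
stability. Multiplying \eqref{LN} by the positive or the negative part of $N_i$
gives $Q(N_i^\pm)=-\E V_i''(x_i)(N_i^\pm)^2$. If both parts were non-zero, a
combination of them would violate stability. So $N_i$ has a constant sign, and
the strong maximum principle gives the alternative. If $N_i$ does not vanish,
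integrating $\Div(\chi_k^2\nabla\log|N_i|)$ yields
$$
\E\chi_k^2(q-V_i''(x_i))=\E|\nabla\chi_k|^2-\E\big|\nabla\chi_k-\chi_k\nabla\log|N_i|\big|^2,
$$
and we let $k\to\infty$.

(iii) If $N_0\not\equiv0$, apply (ii). Otherwise $A$ is a cylinder in the
direction of $x_0$. Then $x_0$ has law $\gamma_\kappa$ under $\E$ and is
independent of $q$. Stability for the truncations of $x_0$ gives
$\E q/\kappa\le1$.

(iv) Deform $A$ with speed $\chi_k$. The boundary measure is a smooth function
$P_k\ge J_\kappa$ of the volume, with $P_k(t)=J_\kappa(t)$, $P_k'(t)=H$ and
$J_\kappa(t)P_k''(t)=Q(\chi_k)/(\E\chi_k)^2\to-\E q$. Since $J_\kappa$ is
concave, $H$ is a supergradient. Finally $g-P_k$ has a local maximum at $t$,
which gives the last claim.
\end{proof}

Note that if $N_i^2\equiv1$ for some $i$, then $A$ is a coordinate half-space,
by connectedness.

\section{A criterion for half-spaces.}\label{s:crit}

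Lemma~\ref{lem:min} bounds $\E q$ from above. We now bound it from below, one
coordinate at a time. Call a function $B:\R\to\R$ \emph{admissible} if it is
Lipschitz, piecewise $C^1$, and $|B|/(1+|V'|)$ is bounded. For $|u|\le1$ set
$$
\cR_B(x,u)=V''(x)-(1-u^2)\big(B'(x)+B(x)^2\big)+B(x)\big(V'(x)-Hu\big).
$$

\begin{lemma}\label{lem:id}
For every admissible $B$ and every $i\ge1$,
\begin{equation}\label{id}
\E\big[|\nabla N_i|^2+V''(x_i)N_i^2\big]
=\E\big|\nabla N_i-B(x_i)N_i\nabla x_i\big|^2+\E\big[N_i^2\,\cR_B(x_i,N_i)\big].
\end{equation}
Consequently, if $\cR_B\ge K$ on $\R\times[-1,1]$, then
$\E q\ge\min(K,\kappa)$. If in addition $K>\kappa$, then $A$ is a half-space
in the direction of $x_0$, and $J_\kappa(t)=\sqrt\kappa\,I_\gamma(t)$.
\end{lemma}

\begin{proof}
By \eqref{Lx}, the divergence of $B(x_i)N_i^2\nabla x_i$ is
$$
2BN_i\nabla N_i\cdot\nabla x_i+B'N_i^2(1-N_i^2)+BN_i^2(HN_i-V').
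$$
This is the difference of the integrands on the two sides of \eqref{id}, and
its average is zero. If $\cR_B\ge K$, summing over $i$ gives
$\E q\ge\kappa\,\E N_0^2+K(1-\E N_0^2)$. When $K>\kappa$, the bound
$\E q\le\kappa$ forces $N_0^2\equiv1$.
\end{proof}

The criterion requires some knowledge of $H$. In the next statement this is
obtained by increasing the volume and the parameter $\kappa$ together. It is
used only for \eqref{const}.

\begin{proposition}\label{prop:cos}
Let $\Lambda>0$. Assume that for every $H\ge0$ there is an admissible $B$ with
$\cR_B\ge\Lambda-H^2/4$. Then for $\kappa\ge\Lambda$ and $0\le s\le\pi/2$,
$$
J_\kappa(\Phi(-s))\ge\sqrt\Lambda\,\varphi(s)\cos s .
$$
\end{proposition}

\begin{proof}
Put $t(s)=\Phi(-s)$, $\kappa(s)=\Lambda\cos^2s$ and
$G(s)=\sqrt{\kappa(s)}\,\varphi(s)$. For $0<s\le\pi/2$,
$$
\frac{dG}{dt}=\sqrt\Lambda\,(s\cos s+\sin s)<2\sqrt\Lambda\,\sin s=2\sqrt{\Lambda-\kappa(s)}.
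$$
Given $s\in(0,\pi/2)$, we can therefore choose $\pi/2=s_0>s_1>\dots>s_m=s$ with
$$
\frac{G(s_j)-G(s_{j-1})}{t(s_j)-t(s_{j-1})}<2\sqrt{\Lambda-\kappa(s_j)},\qquad1\le j\le m.
$$
We show by induction that $J_{\kappa(s_j)}(t(s_j))=G(s_j)$ for $j\ge1$. We have
$J_{\kappa(s_j)}(t(s_{j-1}))\ge G(s_{j-1})$. This is trivial for $j=1$, and
follows from the previous step and monotonicity in $\kappa$ for $j>1$. Also
$J_{\kappa(s_j)}(t(s_j))\le G(s_j)$ by \eqref{Jup}. By concavity and symmetry,
a minimizer of measure $t(s_j)<1/2$ for the parameter $\kappa(s_j)$ has
$0\le H<2\sqrt{\Lambda-\kappa(s_j)}$. Lemma~\ref{lem:id} gives the claimed
equality. We conclude by monotonicity in $\kappa$ and continuity in $s$.
\end{proof}

\section{Estimates on the line near the Gaussian measure.}\label{s:line}

In this section $\eps\le1/16$ and $\eta$ are small, $C$ denotes absolute
constants, and limits are taken as $(\eps,\eta)\to(0,0)$. We set
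$$
U(x)=\int\log|y|\,d\gamma(y)-\log|x|,\qquad
P_uf(x)=\int f\big(ux+\sqrt{1-u^2}\,y\big)\,d\gamma(y),
$$
and
\begin{equation}\label{theta}
\theta(x)=\int_0^1u\,P_uU(x)\,du .
\end{equation}
The function $\theta$ is even and continuous. From \eqref{V2},
\begin{equation}\label{V3}
|V''-1|\le C\eps\big(|x|^{-1/2}+|x|^{1/2}\big),
\end{equation}
and $(V''-1)/\eps\to-1-\log|x|$ locally uniformly on $\R\setminus\{0\}$.

\begin{lemma}\label{lem:bc}
One has $(\lambda-1)/\eps\to\ell:=-1-\int\log|y|\,d\gamma\ge-1$, so that
$(V''-\lambda)/\eps\to U$ locally uniformly on $\R\setminus\{0\}$. There are
smooth admissible functions $b$ and $c$ such that
$$
b'+b^2-V'b=V''-\lambda,\qquad c'+3bc-V'c=-b,
$$
and, with $p=b'+b^2$,
$$
|b|+|c|+|c'|\le C\eps,\qquad p\ge-C\eps .
$$
Moreover $p/\eps$ and $c/\eps$ converge, locally uniformly on
$\R\setminus\{0\}$, to functions $p_0$ and $c_0$ with
$\int p_0\,d\gamma=\int c_0\,d\gamma=1/2$.
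\end{lemma}

\begin{proof}
For $x\ge0$ let $h(x)=e^{V(x)}\int_x^\infty e^{-V}$, so that
$h\le\min(C,1/V')$. For an even function $f$ put
$$
Tf(x)=-e^{V(x)}\int_x^\infty\big(f-\mu(f)\big)e^{-V}.
$$
Then $Tf$ is odd, $(Tf)'-V'Tf=f-\mu(f)$ and
$(1+|V'|)|Tf|\le C\|f\|_\infty$. We also have $\|TV''\|_\infty\le C\eps$. On
$[0,1]$ this follows from $\mu(|V''-1|)\le C\eps$. On $[1,\infty)$ it follows
from $|V''-\mu(V'')|\le C\eps V'$, a consequence of \eqref{V3}. Hence
$b\mapsto T(V''-b^2)$ is a contraction of a ball of radius $C\eps$ in the space
of bounded continuous odd functions. Its fixed point $b$ has a bounded
derivative, and solves the first equation with $\lambda'=\mu(V''-b^2)$ in place
of $\lambda$.

Let $\phi$ be the odd function with $\phi'=\exp\int_0^xb$. The odd function
$\phi''-V'\phi'+\lambda'\phi$ has zero derivative, so it vanishes. Thus $\phi$
is an eigenfunction in $L^2(\mu)$ with exactly one zero, and
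$\lambda'=\lambda$ by Sturm--Liouville theory. Therefore
$\lambda=\mu(V'')+O(\eps^2)$, which gives the limit $\ell$. Jensen's inequality
gives $\ell\ge-1$.

Next, $p=V''-\lambda+V'b$ is even, and it is at least $-C\eps$ on $[0,1]$ by
\eqref{V2}. On $[1,\infty)$ the function $V''$ decreases, so
$b\ge(\lambda-V'')h$ and $p\ge(V''-\lambda)(1-V'h)$. An integration by parts
gives $0\le1-V'h\le V''/V'^2\le1/x$ there. By \eqref{V3}, $p\ge-C\eps$.

Set $W=V-3\log\phi'$ and $c(x)=e^{W(x)}\int_x^\infty be^{-W}$. This function is
even and solves the second equation. Since $W'\ge V'/2$ on $[1,\infty)$, we get
$(1+|V'|)|c|\le C\eps$, and then $|c'|\le C\eps$.

By dominated convergence, locally uniformly,
$$
\frac b\eps\to b_0=-\frac1\varphi\int_x^\infty U\varphi,\qquad
\frac c\eps\to c_0=\frac1\varphi\int_x^\infty b_0\varphi .
$$
Thus $p_0=U+xb_0$. Integrations by parts give
$$
\int p_0\,d\gamma=\int c_0\,d\gamma=\int xb_0\,d\gamma
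=\frac12\int(x^2-1)\log|x|\,d\gamma=\frac12 .\qedhere
$$
\end{proof}

Let $F$ be the distribution function of $\mu$. The two competitors are compared
through
$$
\tau=\frac{I_\gamma\circ F}{\rho},\qquad w=\lambda\tau^2
=\Big(\frac{\sqrt\lambda\,I_\gamma}{I_\mu}\Big)^2\circ F,\qquad \omega=\frac{w-1}\eps .
$$
These functions are even. Since $I_\gamma I_\gamma''=-1$,
\begin{equation}\label{tau}
\tau''-V'\tau'=V''\tau-1/\tau .
\end{equation}
At infinity $\tau\sim\sqrt{2V}/|V'|$, which is a multiple of $|x|^{\eps/2}$.

\begin{lemma}\label{lem:w}
One has $\omega(x)\le C(1+|x|^{1/2})$, and $\omega\to-2\theta$ locally
uniformly.
\end{lemma}

\begin{proof}
Let $g=(1+x^2)^\eps$. The ratio $\tau/g$ tends to $0$ at infinity, so it
attains its maximum. At that point $V'\tau'/\tau=V'g'/g\ge0$ and
$\tau''/\tau\le g''/g\le2\eps/(1+x^2)$. So \eqref{tau} and \eqref{V2} give
$\tau^{-2}\ge(1-3\eps)g^{-2}$ there. Hence $\tau^2\le g^2/(1-3\eps)$
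everywhere, and the bound follows.

We have $\rho=\varphi+\eps r\varphi+o(\eps)$, locally uniformly and in
$L^1(dx)$, where $r$ is even, $r''=1+\log|x|$ and $\int r\,d\gamma=0$. Let
$R=\varphi^{-1}\int_{-\infty}^xr\varphi$. It has polynomial growth and
$R'=xR+r$. Locally uniformly, $F=\Phi+\eps R\varphi+o(\eps)$, and therefore
$\tau=1-\eps R'+o(\eps)$. So $\omega\to-2f$ with $f=R'-\ell/2$.
Differentiating $R'=xR+r$ twice gives $f''-xf'-2f=r''+\ell=-U$. Hence the
$k$-th Hermite coefficient of $f$ is that of $U$ divided by $k+2$. The same
holds for $\theta$, so $f=\theta$.
\end{proof}

As will be seen below, $\eps u^2P_u\theta(s)$ is, to first order, the relative
cost of giving the normal a component $u$ along one non-Gaussian coordinate, at
the volume $\Phi(-s)$. The next lemma shows that intermediate values of $u$ are
never the best choice.

\begin{lemma}\label{lem:uni}
Let $s\ge0$.
\begin{itemize}
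\item[(i)] $P_0\theta(s)=0$, and $P_u\theta(s)>\min(0,\theta(s))$ for $0<u<1$.
\item[(ii)] If $\theta(s)\ge0$ then $s<1$. If $\theta(s)\le0$ then $s>0$ and
$U(s)<0$.
\item[(iii)] $\theta$ is strictly decreasing on $[0,\infty)$, and has a unique
zero $s_*\in(0,1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $g(u)=P_uU(s)$, so that $g(0)=0$. If $s=0$ then
$g(u)=-\frac12\log(1-u^2)$, which is increasing. Let $s>0$ and
$y=us/\sqrt{1-u^2}$. The function
$d(y)=\frac{d}{dy}\int\log|y+z|\,d\gamma(z)$ satisfies $d'=1-yd$ and $d(0)=0$,
by Gaussian integration by parts. In particular $d>0$ on $(0,\infty)$. We have
$$
g=\frac12\log\Big(1+\frac{y^2}{s^2}\Big)-\int_0^yd(z)\,dz,\qquad
\frac{d}{dy}\Big(e^{y^2/2}\frac{dg}{dy}\Big)
=e^{y^2/2}\,\frac{s^2(1-s^2)-(1+s^2)y^2}{(s^2+y^2)^2},
$$
and $dg/dy=0$ at $y=0$. So $g$ is first strictly increasing and then strictly
decreasing, where one of the two phases may be absent. For $s\ge1$ it is
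strictly decreasing.

Set $\Theta(u)=P_u\theta(s)=\int_0^1z\,g(uz)\,dz$, so that
$u\Theta'=g-2\Theta$. Let $0<u<1$. If $g(u)\ge0$, then $g>0$ on $(0,u)$ and
$\Theta(u)>0$. If $g(u)<0$, then for every $u'\in[u,1)$ the value $g(u')$ is
the strict minimum of $g$ on $[0,u']$. Hence $\Theta'<0$ on $[u,1)$, and
$\Theta(u)>\Theta(1)=\theta(s)$. This proves (i).

If $s\ge1$ then $g<0$ on $(0,1)$, so $\theta(s)<0$. If $s=0$, or if
$g(1)=U(s)\ge0$, then $g>0$ on $(0,1)$, so $\theta(s)>0$. This proves (ii).
Since $d>0$, the quantity $P_uU(s)$ is strictly decreasing in $s\ge0$ for
$0<u<1$, and (iii) follows.
\end{proof}

\section{Classification of the minimizers.}\label{s:class}

In this section $\kappa=\lambda$ and $J=J_\lambda$. We write
$\psi(x)=\max(-1,\min(1,x))$.

\begin{proposition}\label{prop:class}
For every $t_0\in(0,1/2)$ there is $\eps_0>0$ with the following property. If
$\eps,\eta<\eps_0$, then for all $n\ge1$ and $t\in[t_0,1/2]$, every minimizer
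of measure $t$ for $\gamma_\lambda\otimes\mu^{\otimes n}$ is a coordinate
half-space of $\R^{n+1}$.
\end{proposition}

The proof occupies the whole section. The constants $C$ may now depend on
$t_0$, but never on $n$, $\eps$ or $\eta$. In a term indexed by $i$, functions
of one variable are evaluated at $x_i$.

\subsection{Dimension free estimates.}

Consider a minimizer of measure $t\in[t_0/2,1-t_0/2]$. By concavity and
\eqref{Jup}, $|H|\le C$. Reflecting coordinates, we may assume by
Lemma~\ref{lem:min}(ii) that all the $N_i$ are non-negative. Put
$$
u_i=\E N_i,\qquad \xi_0=\nabla N_0,\qquad
\xi_i=\nabla N_i-bN_i\nabla x_i\quad(i\ge1),\qquad D=\sum_{i\ge0}\E|\xi_i|^2 .
$$
By Lemma~\ref{lem:bc}, $\cR_b(x,u)=\lambda+pu^2-Hbu$. So \eqref{id} reads
\begin{equation}\label{idb}
\E\big[|\nabla N_i|^2+(V''-\lambda)N_i^2\big]=\E|\xi_i|^2+\E\big[pN_i^4-HbN_i^3\big],\qquad i\ge1.
\end{equation}
Summing, and using $\E q\le\lambda$, we get
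\begin{equation}\label{key}
D+\sum_{i\ge1}\E\big[pN_i^4-HbN_i^3\big]\le0 .
\end{equation}
Hence $D\le C\eps$, and $\sum_{i\ge0}\E|\nabla N_i|^2\le C\eps$.

\begin{lemma}\label{lem:poinc}
Let $Y=\sum_{i\ge0}N_i^2|V_i'(x_i)|$. If $\eps$ and $\eta$ are small enough,
then $\E Y\le C$, and $\Var f\le C\,\E|\nabla f|^2$ for every locally Lipschitz
$f\in L^2(\Sigma)$.
\end{lemma}

\begin{proof}
By truncation we may take $f$ bounded, with $\nabla f\in L^2$. Integrate the
divergence of $f^2\sum_iN_i^2\psi(x_i)\nabla x_i$. Since
$\psi V_i'\ge|V_i'|-C$, $\sum N_i^2=1$ and $\sum N_i|\nabla N_i|\le\sqrt q$, we
obtain
$$
\E f^2Y\le C\,\E\big[f^2+|\nabla f|^2+qf^2\big].
$$
The choice $f=1$ gives $\E Y\le C$. For any fixed $\delta>0$ and all small
$\eps$, \eqref{V2} gives $1\le2V_i''+\delta|V_i'|$ on $\R$. Hence
$1\le2q+\delta Y$. Taking $\delta=1/(2C)$ we deduce
$\E f^2\le C\,\E[|\nabla f|^2+qf^2]$. If $\E f=0$, stability bounds the last
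term by $\E|\nabla f|^2$.
\end{proof}

In particular the normal is almost constant:
\begin{equation}\label{flat}
\sum_{i\ge0}\E(N_i-u_i)^2\le C\eps,\qquad\text{and so}\qquad
\sum_{i\ge0}\E|N_i^2-u_i^2|\le C\sqrt\eps .
\end{equation}

The change of variables $y_0=\sqrt\lambda\,x_0$, $y_i=\Phi^{-1}(F(x_i))$ maps
$\nu$ to $\gamma^{\otimes(n+1)}$, and $dx_i/dy_i=\tau(x_i)$ for $i\ge1$. The
image of $A$ has Gaussian perimeter
$J(t)\,\E\big(N_0^2/\lambda+\sum_{i\ge1}\tau^2N_i^2\big)^{1/2}$. The Gaussian
isoperimetric inequality and the Cauchy--Schwarz inequality give
\begin{equation}\label{gauss}
\frac{\lambda I_\gamma(t)^2}{J(t)^2}\le1+\eps\sum_{i\ge1}\E\big[\omega(x_i)N_i^2\big].
\end{equation}
By Lemmas~\ref{lem:w} and~\ref{lem:poinc}, the right side is at most $1+C\eps$.
Together with \eqref{Jup}, this shows that $J\to I_\gamma$ on
$[t_0/2,1-t_0/2]$, uniformly in $t$ and in $n$.

\subsection{Reduction to two cases.}

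Assume that Proposition~\ref{prop:class} is false. Then there is a sequence of
parameters $(\eps,\eta)\to(0,0)$, of dimensions $n$, and of minimizers of
measure $t\in[t_0,1/2]$, none of which is a coordinate half-space. From now on
limits are taken along this sequence. We may assume that $t\to\Phi(-s)$ for
some $s\ge0$, that $u_1=\max_{i\ge1}u_i$, and that $u_1\to\bar u$. The concave
functions $J$ converge to the differentiable function $I_\gamma$, so
$H\to I_\gamma'(\Phi(-s))=s$.

By \eqref{Lx}, for bounded, Lipschitz, piecewise $C^1$ functions $f$ and for
$i\ge1$,
\begin{equation}\label{stein}
\E\big[f'(x_i)(1-N_i^2)\big]=\E\big[f(x_i)(V'(x_i)-HN_i)\big].
\end{equation}
The choice $f=\psi$ gives $\E|V'(x_i)|\le C$, so the laws of the $x_i$ are
tight. Let the index $i\ge1$ vary along a subsequence in such a way that
$u_i\to u$. By \eqref{flat} and \eqref{stein}, any limit law of $x_i$
annihilates $(1-u^2)f'-(x-su)f$ for all $f\in C_c^\infty(\R)$. This
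characterizes the Gaussian law with mean $su$ and variance $1-u^2$, which is a
Dirac mass if $u=1$. Thus
\begin{equation}\label{clt}
u_i\to u\quad\Longrightarrow\quad x_i\to\mathcal N(su,1-u^2)\ \text{ in law}.
\end{equation}

We now pass to the limit in \eqref{gauss}. Let $m=\min(0,\theta(s))$. By
\eqref{Jup}, the left side is at least $\max(1,w(F^{-1}(t)))$. By
Lemma~\ref{lem:w} this equals $1-2m\eps+o(\eps)$. For the right side, let
$0\le\zeta_L\le1$ be continuous, compactly supported and equal to $1$ on
$[-L,L]$, with $L\ge1$. Lemma~\ref{lem:w} gives
$\omega\le\omega\zeta_L+CL^{-1/4}|V'|$. By \eqref{clt} and a subsequence
argument,
$$
\max_{i\ge1}\big|\E(\omega\zeta_L)(x_i)+2P_{u_i}(\theta\zeta_L)(s)\big|\to0 .
$$
Using \eqref{flat}, $\sum u_i^2\le1$ and $\E Y\le C$, we get
$$
\sum_{i\ge1}\E[\omega N_i^2]\le-2\sum_{i\ge1}u_i^2P_{u_i}(\theta\zeta_L)(s)+CL^{-1/4}+o(1).
$$
As $L\to\infty$, $P_u(\theta\zeta_L)(s)\to P_u\theta(s)$ uniformly in
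$u\in[0,1]$, because $\theta$ has polynomial growth. Therefore
\begin{equation}\label{first}
\sum_{i\ge1}u_i^2P_{u_i}\theta(s)\le m+o(1).
\end{equation}
Since $m\le0$, it follows that
$\sum_{i\ge1}u_i^2(P_{u_i}\theta(s)-m)\le o(1)$. All the terms are non-negative
by Lemma~\ref{lem:uni}(i). So $\bar u^2(P_{\bar u}\theta(s)-m)=0$, and by the
same lemma $\bar u\in\{0,1\}$. If $\bar u=0$, the left side of \eqref{first}
tends to $0$, so $m=0$ and $\theta(s)\ge0$. If $\bar u=1$, then
$\theta(s)=m\le0$. In view of Lemma~\ref{lem:uni}(ii), two cases remain:
$$
\text{(a)}\quad\bar u=0\ \text{ and }\ s<1;\qquad\qquad
\text{(b)}\quad\bar u=1,\ s>0\ \text{ and }\ U(s)<0.
$$
In both of them the distance of $A$ to a half-space may be much smaller than
$\eps$. So all errors have to be measured relative to that distance.

\subsection{Case (a): no non-Gaussian coordinate dominates.}

Let $S=\sum_{i\ge1}\E N_i^4$. It is positive, since $A$ is not a coordinate
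half-space. We first turn the cubic term of \eqref{key} into a quartic one.
Integrate the divergence of $c(x_i)N_i^3\nabla x_i$, and use the relation
$\nabla N_i\cdot\nabla x_i=\xi_i\cdot\nabla x_i+bN_i(1-N_i^2)$ together with the
equation of $c$. This gives
$$
\E[bN_i^3]=\E\big[HcN_i^4-(c'+3bc)N_i^5+3cN_i^2\,\xi_i\cdot\nabla x_i\big].
$$
We insert this in \eqref{key}. The last terms contribute at most
$C\eps\sqrt{DS}\le D/2+C\eps^2S$. Hence
\begin{equation}\label{quartic}
\frac D2+\sum_{i\ge1}\E\big[(p-H^2c)N_i^4\big]\le C\eps\sum_{i\ge1}\E N_i^5+C\eps^2S .
\end{equation}
In particular $D\le C\eps S$. Let $a_i=\E N_i^2$. Lemma~\ref{lem:poinc},
applied to each $N_i^2$, gives
$$
\sum_{i\ge1}\E(N_i^2-a_i)^2\le C\sum_{i\ge1}\E N_i^2|\nabla N_i|^2\le C(D+\eps^2S)\le C\eps S .
$$
By the Cauchy--Schwarz inequality, $\sum_{i\ge1}\E|N_i^4-a_i^2|=o(S)$. Thus
$\sum_{i\ge1}a_i^2=(1+o(1))S$, and
$$
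\sum_{i\ge1}\E N_i^5=\sum_{i\ge1}a_i^2u_i+o(S)=o(S).
$$
So the right side of \eqref{quartic} is $o(\eps S)$.

For fixed $L$, the functions $f_L=\min(L,(p-H^2c)/\eps)$ are uniformly bounded.
They converge to $\min(L,p_0-s^2c_0)$, locally uniformly on
$\R\setminus\{0\}$. Since $\bar u=0$, \eqref{clt} shows that the law of $x_i$
tends to $\gamma$, uniformly in $i\ge1$. Therefore
$$
\frac1S\sum_{i\ge1}\E[f_LN_i^4]=\frac1S\sum_{i\ge1}a_i^2\,\E f_L(x_i)+o(1)
\longrightarrow\int\min(L,p_0-s^2c_0)\,d\gamma .
$$
By \eqref{quartic} this limit is non-positive. But as $L\to\infty$ it tends to
$(1-s^2)/2>0$, by Lemma~\ref{lem:bc}. So case (a) is impossible.

\subsection{Case (b): one coordinate dominates.}

Here the constants may also depend on $s>0$. Let $r=(1-N_1^2)^{1/2}$ and
$M=\E r^2$. Then $M>0$ and $M\to0$. By \eqref{clt}, $x_1\to s$ in probability.
Lemma~\ref{lem:poinc} gives $\Var x_1\le CM$, so $\E x_1\to s$.

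Since $N_1\not\equiv0$, Lemma~\ref{lem:min}(ii) gives $\E q\le\E V''(x_1)$. We
use \eqref{idb} for $i\ge2$, and drop the term $|\nabla N_1|^2$ from $q$. As
$\sum_{i\ge2}(N_i^3+N_i^4)\le2r^3$, we obtain
\begin{equation}\label{near}
D':=\sum_{i\ne1}\E|\xi_i|^2\le\E\big[(V''(x_1)-\lambda)r^2\big]+C\eps\,\E r^3 .
\end{equation}

We have to control the region where $V''$ is large. For
$0<\delta\le\min(1,s/4)$ let
$k=\eps^{-1}(V''-\lambda)_+\mathbf 1_{[-\delta,\delta]}$. By \eqref{V3},
$\int k\le C\sqrt\delta$. Apply \eqref{stein} to $f(x)=-\int_x^\infty k$, which
vanishes for $x\ge\delta$. Since $\E x_1\to s\ge4\delta$, we get
\begin{equation}\label{sing}
\E[k(x_1)r^2]\le C\sqrt\delta\;\E\big[(1+|x_1|)\mathbf 1_{x_1\le\delta}\big]
\le C\sqrt\delta\,\Var x_1\le C\sqrt\delta\,M,
\end{equation}
with $C$ independent of $\delta$. Fix $\delta$ such that
$U(s)+C\sqrt\delta<0$, for the last constant in \eqref{sing}.

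Outside $[-\delta,\delta]$, the functions $(V''-\lambda)/\eps$ are uniformly
bounded from above. So \eqref{near} and \eqref{sing} give $D'=O(\eps M)$. Since
$r$ is the Euclidean norm of $(N_i)_{i\ne1}$,
$$
\Var r\le C\sum_{i\ne1}\E|\nabla N_i|^2\le C(D'+\eps^2M)=o(M).
$$
It follows that $\E|r^2/M-1|\to0$. In particular $\E r^3/M=\E r+o(1)\to0$.
Moreover $x_1$ still converges in law to $s$ under the weight $r^2/M$. Dividing
\eqref{near} by $\eps M$, we find
$$
0\le\limsup\frac{\E[(V''(x_1)-\lambda)r^2]}{\eps M}\le U(s)+C\sqrt\delta<0 .
$$
So case (b) is impossible as well, and Proposition~\ref{prop:class} is proved.

\section{Isoperimetric inequalities.}\label{s:iso}

\subsection{The exact profile.}

We start with the upper bound (see \cite{BBC}), and recall its proof.

\begin{lemma}\label{lem:up}
For every $\alpha\in[1,2]$,
$I_{\mu_\alpha^\infty}\le\min(I_{\mu_\alpha},\sqrt{\lambda_\alpha}\,I_\gamma)$.
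\end{lemma}

\begin{proof}
Only the second bound needs an argument. Let $g$ be smooth and Lipschitz, with
mean $0$ and variance $1$ under $\mu_\alpha$, and put
$X_n=n^{-1/2}\sum_{i\le n}g(x_i)$. For $\zeta\ge0$ in $C_c(\R)$, the co-area
inequality gives
$$
\int\zeta(a)\,I_{\mu_\alpha^\infty}\big(\mu_\alpha^{\otimes n}(X_n>a)\big)\,da
\le\int\zeta(X_n)|\nabla X_n|\,d\mu_\alpha^{\otimes n}.
$$
The function $I_{\mu_\alpha^\infty}$ is concave, hence continuous on $(0,1)$.
Let $n\to\infty$, using the Central Limit Theorem for $X_n$ and the law of
large numbers for $|\nabla X_n|^2$. Since $\zeta$ is arbitrary, we get
$I_{\mu_\alpha^\infty}(\Phi(-a))\le\varphi(a)\,\|g'\|_{L^2(\mu_\alpha)}$.
It remains to optimize in $g$.
\end{proof}

\begin{theorem}\label{th:main}
There exists $\alpha_0\in(1,2)$ such that for all $\alpha\in(\alpha_0,2)$ and
$t\in[0,1]$,
$$
I_{\mu_\alpha^\infty}(t)=\min\Big(I_{\mu_\alpha}(t),\ \sqrt{\lambda_\alpha}\,I_\gamma(t)\Big).
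$$
For every $n\ge1$, this function is also the isoperimetric profile of
$\gamma_{\lambda_\alpha}\otimes\mu_\alpha^{\otimes n}$.
\end{theorem}

\begin{proof}
Let $H_0=e^{10}$ and $t_0=\Phi(-2H_0)$. Take $\eps$ and $\eta$ smaller than a
suitable absolute constant, and let $J=J_\lambda$. By
Proposition~\ref{prop:class} and \eqref{Jup},
$J=\min(I_\mu,\sqrt\lambda\,I_\gamma)$ on $[t_0,1/2]$, in every dimension.
Since $\theta(2H_0)<0$, Lemma~\ref{lem:w} shows that $J(t_0)=I_\mu(t_0)$. We
may also assume that $I_\mu'\ge H_0$ on $(0,t_0]$. Let us prove that $J=I_\mu$
on $[0,t_0]$.

For $|x|\ge1$ we have $V''=k(|V'|)$, where
$k(y)=(1-\eps)y^{-\eps/(1-\eps)}$ is convex. We claim that every minimizer with
$H\ge H_0$ satisfies
\begin{equation}\label{tail}
\E q\ge k(H).
\end{equation}
Take $B=\beta\psi$ with $\beta=-k'(H)$, and note that $0<\beta\le\eps/H$. For
$x>1$, convexity gives $V''\ge k(H)+\beta(H-V')$. Hence
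$$
\cR_B(x,u)\ge k(H)+\beta(1-u)\big(H-(1+u)\beta\big)\ge k(H).
$$
The case $x<-1$ follows, because $\cR_B(-x,-u)=\cR_B(x,u)$. For $|x|<1$,
\eqref{V2} gives
$$
\cR_B\ge1-\eps-\beta-\beta^2-\beta H\ge1-4\eps .
$$
On the other hand $k(H)\le e^{-10\eps}\le1-5\eps$, while $\lambda\ge1-4\eps$ by
Lemma~\ref{lem:bc}. So \eqref{tail} follows from Lemma~\ref{lem:id}.

The function $I_\mu-J$ is non-negative and vanishes at $0$ and at $t_0$.
Suppose that it has a positive maximum at some $t\in(0,t_0)$. For a minimizer
of measure $t$, Lemma~\ref{lem:min}(iv) and \eqref{Imu} give
$H=I_\mu'(t)\ge H_0$ and
$$
\E q\le-J(t)I_\mu''(t)=\frac{J(t)}{I_\mu(t)}\,k(H)<k(H).
$$
This contradicts \eqref{tail}. By symmetry and \eqref{Jup}, we conclude that
$J=\min(I_\mu,\sqrt\lambda\,I_\gamma)$ on $[0,1]$.

Now fix $\alpha$ and $n$, and let $\eta\to0$. The measures $\gamma_\lambda$ and
$\gamma_{\lambda_\alpha}$ differ by a dilation whose ratio tends to $1$, so we
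obtain the second assertion. Removing the Gaussian factor can only increase the
profile. Together with Lemma~\ref{lem:up}, this gives the first assertion.
\end{proof}

\begin{corollary}\label{cor:t}
If $\alpha<2$ is close enough to $2$, there is $t_\alpha\in(0,1/2)$ with the
following property. A coordinate half-space of measure $t\in(0,1/2]$ is
isoperimetric for $\mu_\alpha^{\otimes n}$ in every dimension $n$ if and only
if $t\le t_\alpha$. As $\alpha\to2$, $t_\alpha\to\Phi(-s_*)$, where $s_*$ is
the positive zero of the function \eqref{theta}. Moreover
$$
\inf_{0<t<1}\frac{I_{\mu_\alpha^\infty}(t)}{I_{\mu_\alpha}(t)}
=Z_\alpha\sqrt{\frac{\lambda_\alpha}{2\pi}}=1-\frac{2-\alpha}4+o(2-\alpha).
$$
\end{corollary}

\begin{proof}
Define $\tau$ and $w$ for $\mu_\alpha$ itself, with $V=|x|^\alpha/\alpha$. On
$(0,\infty)$, \eqref{tau} reads
$(e^{-V}\tau')'=e^{-V}\tau\,(V''-\tau^{-2})$, and $\tau'(0)=0$. Since
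$V''(0^+)=+\infty$, we have $\tau'>0$ just to the right of $0$. At a first
positive zero of $\tau'$ we would have $V''-\tau^{-2}\le0$. This quantity has a
negative derivative wherever $\tau'\le0$, so $\tau'$ would be negative from
then on. That is impossible, because $\tau\to\infty$. Hence $w$ is strictly
increasing on $[0,\infty)$.

Letting $\eta\to0$ first in Lemma~\ref{lem:w}, we get
$w=1-2\eps\theta+o(\eps)$ locally uniformly. Also
$\theta(0)=-\frac12\int_0^1u\log(1-u^2)\,du=\frac14$. All the assertions now
follow from Theorem~\ref{th:main} and Lemma~\ref{lem:uni}(iii).
\end{proof}

Numerically $s_*\approx0.77$ and $\Phi(-s_*)\approx0.22$. Next we show that
some restriction on $\alpha$ is needed in Theorem~\ref{th:main}.

\begin{proposition}\label{prop:fail}
There exists $\alpha_1>1$ such that for $\alpha\in[1,\alpha_1)$ and
$t=\Phi(-2)$,
$$
I_{\mu_\alpha^{\otimes2}}(t)<\min\big(I_{\mu_\alpha}(t),\sqrt{\lambda_\alpha}\,I_\gamma(t)\big).
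$$
\end{proposition}

\begin{proof}
Let $\alpha\to1$. Then $I_{\mu_\alpha}(t)\to t$. Cheeger's inequality gives
$\sqrt{\lambda_\alpha}\ge I_{\mu_\alpha}(1/2)\to1/2$, and
$\varphi(2)/2>\Phi(-2)$. So the right side tends to $t$. Write $t=2a-a^2$ with
$0<a<1/2$. The union of two half-planes of measure $a$, one in each coordinate
direction, has measure $t$. Its boundary measure is
$2(1-a)I_{\mu_\alpha}(a)$, which tends to $2a-2a^2<t$. The same computation
applies at $\alpha=1$.
\end{proof}

\subsection{The best universal constant.}

\begin{theorem}\label{th:const}
For all $\alpha\in[1,2]$ one has
$I_{\mu_\alpha^\infty}\ge I_{\mu_\alpha}/\sqrt{2\pi}$. Equivalently, if
$A\subset\R^n$ is a Borel set with
$\mu_\alpha^{\otimes n}(A)=\mu_\alpha((-\infty,a])$, then for all $h\ge0$,
\begin{equation}\label{enl}
\mu_\alpha^{\otimes n}(A+hB_2^n)\ge\mu_\alpha\Big(\Big(-\infty,\,a+\frac h{\sqrt{2\pi}}\Big]\Big).
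\end{equation}
No constant smaller than $\sqrt{2\pi}$ is valid for all $\alpha\in[1,2]$.
\end{theorem}

\begin{proof}
The equivalence of the two forms is classical \cite{BH2}. Optimality follows
from Lemma~\ref{lem:up} at $t=1/2$, since $\lambda_1=1/4$ and
$I_{\mu_1}(1/2)=1/2$. Inequality \eqref{enl} passes to limits in $\alpha$, so
we may assume that $\delta=\alpha-1\in(0,1)$. We take $\kappa=1$, and $\eta$ so
small that $V''\ge1$ on $[-\eta,\eta]$. Put $\sigma=1/\sqrt{2\pi}$ and
$I=I_{\mu_\alpha}$. It is enough to prove that $J_1\ge\sigma I$, and then to
let $\eta\to0$.

\smallskip
\emph{Lower bound on $\cR_B$.} Let $r\ge1$, $\beta=r^{-\alpha}/2\le1/2$ and
$B=\beta V'$. Then
$$
\cR_B\ge\frac12V''+\frac\beta2(1+u^2)V'^2-\beta HuV'
\ge\frac12V''+\frac\beta2V'^2-\frac\beta2H^2 .
$$
The weighted arithmetic-geometric mean inequality gives
$2\delta y^{\delta-1}+(1-\delta)y^{2\delta}\ge\alpha$ for $y>0$. We apply it
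with $y=|x|/r$ when $|x|\ge\eta$, and use $V''\ge1$ otherwise. This yields
\begin{equation}\label{Rr}
\cR_B\ge\frac14\big(\alpha r^{\alpha-2}-r^{-\alpha}H^2\big).
\end{equation}

Write $t\in(0,1/2]$ as $t=\mu_\alpha([x,\infty))=\Phi(-s)$, with $x,s\ge0$.

\smallskip
\emph{Volumes close to $1/2$.} Assume that $x\le\frac38\sqrt\delta$. Since
$\int|y|^\alpha d\mu_\alpha=1$, we have
$2/Z_\alpha=\int|y|^\delta d\mu_\alpha\le1$. So the density of $\mu_\alpha$ is
at most $1/2$, and $I\le1/2$. As $\Phi(\frac12)-\frac12>0.19$ and $\Phi$ is
concave on $[0,\infty)$,
$$
\Phi(s)-\tfrac12\le\tfrac x2\le\tfrac3{16}\sqrt\delta\le\Phi\big(\tfrac12\sqrt\delta\big)-\tfrac12 .
$$
Hence $s^2\le\delta/4$. By \eqref{Rr} with $r=1$, Proposition~\ref{prop:cos}
applies with $\Lambda=\alpha/4$. It gives
$$
J_1(t)\ge\frac\sigma2\sqrt{1+\delta}\;e^{-s^2/2}\cos s
\ge\frac\sigma2\sqrt{1+\delta}\,\Big(1-\frac\delta4\Big)\ge\frac\sigma2\ge\sigma I(t).
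$$

\emph{The other volumes.} Suppose that $\sigma I-J_1$ has a positive maximum,
attained at some $t\le1/2$. By the previous step, $x>\frac38\sqrt\delta$. For a
minimizer of measure $t$, Lemma~\ref{lem:min}(iv) gives $H=\sigma x^\delta$ and
$\E q<\sigma^2\delta x^{\delta-1}$. Take $r=\max(1,x)$, so that
$H\le\sigma r^\delta$. Then \eqref{Rr} and Lemma~\ref{lem:id} give
$\E q\ge r^{\delta-1}(\alpha-\sigma^2)/4$. Therefore
$$
\frac{1-\sigma^2+\delta}4<\sigma^2\delta\,\min(1,x)^{\delta-1}
\le\frac83\sigma^2\sqrt\delta<0.43\sqrt\delta .
$$
But the left side is at least
$\frac12\sqrt{(1-\sigma^2)\delta}>0.45\sqrt\delta$. This contradiction
completes the proof.
\end{proof}

\subsection{A comparison theorem.}

As in \cite{BCR}, bounds for the model measures transfer to other factors. We
use the following result of Barthe \cite{Bar}, in the form stated in
\cite{BCR2}. Let $m$ be an absolutely continuous probability measure on a
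Riemannian manifold, and let $\mu$ be an even log-concave probability measure
on $\R$. If $I_m\ge aI_\mu$, then $I_{m^{\otimes n}}\ge aI_{\mu^{\otimes n}}$
for all $n$, the products being equipped with the Riemannian product metric.
Theorems~\ref{th:main} and~\ref{th:const} thus give our last statement.

\begin{corollary}
Let $m$ be as above, with $I_m\ge aI_{\mu_\alpha}$ for some $a>0$ and
$\alpha\in[1,2]$. Then $I_{m^\infty}\ge aI_{\mu_\alpha}/\sqrt{2\pi}$. If
$\alpha\in(\alpha_0,2)$, then
$$
I_{m^\infty}\ge a\min\big(I_{\mu_\alpha},\sqrt{\lambda_\alpha}\,I_\gamma\big),
$$
with equality at every volume when $m$ is the image of $\mu_\alpha$ by
$x\mapsto x/a$.
\end{corollary}

\end{document}
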